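\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\begin{document}
\title[Lipschitz stability for the VNS system]{Uniqueness and Lipschitz Stability for the Vlasov--Navier--Stokes System with an Absorbing Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite energy weak solutions of the two-dimensional Vlasov--Navier--Stokes system, in a smooth bounded domain whose boundary absorbs and injects particles, are unique and depend Lipschitz continuously on the data. In three dimensions the same holds for two Leray solutions if one of them satisfies the Prodi--Serrin condition. The domain need not be convex, the initial fluid velocity is only square integrable, and the particle data are only bounded with polynomial decay in velocity.
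\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the Vlasov--Navier--Stokes system in a smooth bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, which reads
\begin{equation}\label{VNS}\tag{VNS}
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\dv_v\big((u-v)f\big)=0,\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=\int_{\R^d}(v-u)f\,dv,\qquad \dv u=0,
\end{aligned}
\end{equation}
together with the boundary conditions
\begin{equation}\label{BC}
u=0\ \text{ on }\partial\Omega,\qquad f=g\ \text{ for }x\in\partial\Omega,\ v\cdot n(x)<0.
\end{equation}
Here $n$ is the outer normal. Our aim is to show that weak solutions are determined by their data, and that the dependence is Lipschitz continuous.

The system describes a thin spray, with phase space density $f(t,x,v)$, in a viscous fluid with velocity $u(t,x)$. A particle that crosses the wall is lost, and new particles are injected according to the given function $g$. The purely absorbing case $g=0$ is used to model the deposition of aerosols in the airways \cite{BGLM}.

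Global weak solutions have been constructed for reflecting walls in \cite{AB,Yu}, on the torus in \cite{BDGM}, and for absorbing walls in \cite{BGM}. For boundaries that absorb particles, equilibria and large time behaviour were studied in \cite{GHM,EHM}.

Less is known about uniqueness. Han-Kwan, Miot, Moussa, and Moyano \cite{HMMM} proved it for weak solutions on $\mathbb{T}^2$ and $\R^2$, assuming pointwise decay in $v$ and a higher moment. For three dimensions, again without boundary, see \cite{Dan,HMMM2}. The article \cite{Yu}, which also contains a uniqueness statement in the plane, does not concern absorption. To our knowledge, uniqueness of weak solutions under \eqref{BC} has remained open, even for $d=2$ and $g=0$.

The obstacle is the loss of particles. The proof in \cite{HMMM}, following Loeper \cite{Loe}, pairs the characteristics of two solutions and estimates their mean square distance. Near an absorbing wall one member of a pair may be removed, while the other narrowly misses the wall and returns to the interior. For flows at distance $\delta$ this affects a mass of order $\delta$, so the quadratic cost is $\delta$ instead of $\delta^2$, see Example~\ref{ex}. Classical estimates on derivatives of $f$ do not help, since in non-convex domains kinetic equations create discontinuities from smooth data \cite{Kim}.

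We settle the problem for $u_0\in L^2$ and particle data that are bounded and decay polynomially in $v$. For two solutions with data $Y_1$ and $Y_2$ we prove, in Theorem~\ref{thm:main}, that
\begin{equation}\label{goal}
\|u_1(t)-u_2(t)\|_{2}+\|f_1(t)-f_2(t)\|_{-1}\le C\,D(Y_1,Y_2),\qquad 0\le t\le T.
\end{equation}
Here $D$ is a weighted $L^2$ distance and $\|\cdot\|_{-1}$ a weighted $H^{-1}$ norm. If $d=2$, this holds for all finite energy weak solutions, so the problem is globally well-posed. If $d=3$, it holds for Leray solutions as soon as $u_1$ satisfies the Prodi--Serrin condition. We impose no convexity, smallness, or compatibility conditions. Reflecting walls are not covered.

Our view of the loss of particles is informed by work of Grunert and Tandy \cite{GT} on $\alpha$-dissipative solutions of the Hunter--Saxton equation. There each particle loses energy at a time that depends on the solution, and the difference of two energy densities can jump upwards. They remove these jumps by accounting for every loss before it occurs. For constant $\alpha$, they split off the part of the energy that will survive, which is constant in time, and compare these parts \cite[Section 4.1]{GT}.

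For \eqref{VNS} we use a weight that resembles this surviving part. Fix a time $t$ and a test function $\Phi$, and let $Z=(X,V)$ be the flow of the first solution. To a particle located at $z=(x,v)$ at time $s\le t$ we assign the weight
\[
\psi(s,z)=\begin{cases}\Phi(Z(t;s,z)),&\text{if }X(\sigma;s,z)\in\overline\Omega\text{ for all }\sigma\in[s,t],\\ 0,&\text{otherwise}.\end{cases}
\]
Particles leaving through the wall already have weight zero, so their removal changes nothing. For two solutions with the same data one formally obtains
\begin{equation}\label{formal}
\iint (f_2-f_1)(t)\,\Phi\,dx\,dv=\int_0^t\iint f_2\,(u_2-u_1)\cdot\nabla_v\psi\,dx\,dv\,ds.
\end{equation}
The price is that $\psi$ jumps across the trajectories which graze the wall, so that $\nabla_v\psi$ has a singular part. Our main estimate, Proposition~\ref{prop:key}, is a trace inequality for this measure. It bounds the integral over $(x,v)$ on the right of \eqref{formal} by the $H^1$ norms of $u_2-u_1$ and $\Phi$, and these are controlled by the viscosity.

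Several other ingredients have precedents. Identity \eqref{formal} is an instance of Holmgren's duality method. Bounds on the total variation for kinetic equations with boundaries appear in \cite{Guo,GKTT}. The second order structure of the characteristics, which lets us work with $t\|\nabla u\|_\infty\in L^1$, has been exploited in \cite{HMMM2}. The a priori bounds of Section 2 follow the pattern of \cite{FGT,HMMM,EHM}. A related uniqueness problem, for the Euler equations with sources and sinks, was solved by other means in \cite{NS}.

The article has the following structure. Section 2 defines solutions and collects bounds on them and on the characteristics. In Section 3 we construct a smooth version of $\psi$ and prove the trace inequality. Section 4 turns this into a stability estimate for the Vlasov equation, and in Section 5 we return to the coupled system and prove the main theorem. The results we quote, and a proof of existence, are in Appendix A. Appendix B contains the example.

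\section{Eulerian and Lagrangian descriptions}
Throughout, $\Omega$ is bounded and connected with $C^\infty$ boundary, and $T>0$ and $q>2d$ are fixed. In particular $q>d+2$. We write
\[
O=\Omega\times\R^d,\qquad \jv=(1+|v|^2)^{1/2},\qquad \Sigma_\pm=\{(x,v)\in\partial\Omega\times\R^d\mid \pm v\cdot n(x)>0\},
\]
and $d\mu=|v\cdot n(x)|\,d\mathcal{H}^{d-1}(x)\,dv$. The norm of $L^p$ in $x$ is $\|\cdot\|_p$, and $L^rL^p$ stands for $L^r(0,T;L^p(\Omega))$. The closures of the divergence free fields of $C_c^\infty(\Omega)$ in $L^2$ and $H^1$ are $H$ and $\mV$. Their elements are extended by zero to $\R^d$. Finally,
\[
\mL_u=\partial_t+v\cdot\nabla_x+(u-v)\cdot\nabla_v .
\]

\begin{defn}[Set of data - $\mD_K$]
For $K>0$, the set $\mD_K$ consists of the triples $Y=(u_0,f_0,g)$ with $u_0\in H$ and
\[
\|u_0\|_2\le K,\qquad 0\le f_0\le K\jv^{-q}\text{ on }O,\qquad 0\le g\le K\jv^{-q-1}\text{ on }(0,T)\times\Sigma_-.
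\]
It carries the metric $D$ given by
\begin{multline*}
D(Y_1,Y_2)^2=\|u_{0,1}-u_{0,2}\|_2^2+\int_O|f_{0,1}-f_{0,2}|^2\jv^q\,dz\\
+\int_0^T\!\!\int_{\Sigma_-}|g_1-g_2|^2\jv^q\,d\mu\,ds .
\end{multline*}
\end{defn}

\begin{defn}[Weak solution of the Vlasov equation]\label{def:V}
Let $u\in L^2(0,T;H^1(\Omega))$. A bounded, weak-$*$ continuous map $f:[0,T]\to L^\infty(O)$ is a weak solution with bounded data $(f_0,g)$ if there is a trace $f^+\in L^\infty((0,T)\times\Sigma_+)$ such that, for all $t\le T$ and $\psi\in C_c^1([0,t]\times\R^{2d})$,
\begin{multline}\label{weak}
\int_Of(t)\psi(t)\,dz=\int_Of_0\psi(0)\,dz+\int_0^t\!\!\int_Of\,\mL_u\psi\,dz\,ds\\
+\int_0^t\!\!\int_{\Sigma_-}g\psi\,d\mu\,ds-\int_0^t\!\!\int_{\Sigma_+}f^+\psi\,d\mu\,ds .
\end{multline}
\end{defn}

For $f\ge0$ set $m_\beta=\int\jv^\beta f\,dv$. Splitting this integral at a suitable radius gives the usual inequality
\begin{equation}\label{interp}
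m_\beta\le C(\|f\|_{L^\infty})\,m_\alpha^{(\beta+d)/(\alpha+d)},\qquad 0\le\beta\le\alpha .
\end{equation}
Hence, if $m_2\in L^\infty L^1$ and $u\in L^2(0,T;\mV)$, then $|u|m_1\in L^1L^1$, and the force
\[
\mF=\int_{\R^d}(v-u)f\,dv
\]
belongs to $L^2L^{6/5}\subset L^2(0,T;H^{-1}(\Omega))$.

\begin{defn}[Leray solution]\label{def:L}
A pair $(u,f)$ is a Leray solution of \eqref{VNS}--\eqref{BC} with data $Y\in\mD_K$ if
\begin{itemize}
\item $u\in L^2(0,T;\mV)$ is weakly continuous in $H$, and $u(0)=u_0$,
\item $f$ is a weak solution of the Vlasov equation, $f\ge 0$, $f^+\ge0$, and $m_2\in L^\infty L^1$,
\item $\frac{d}{dt}\int u\cdot\varphi+\int\nabla u:\nabla\varphi+\int(u\cdot\nabla u)\cdot\varphi=\int\mF\cdot\varphi$ in the sense of distributions, for all $\varphi\in\mV$,
\item for all $t\le T$,
\begin{equation}\label{energy}
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\,ds\le\frac12\|u_0\|_2^2+\int_0^t\!\!\int_\Omega\mF\cdot u\,dx\,ds .
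\end{equation}
\end{itemize}
\end{defn}

\begin{note}
The existence and the sign of $f^+$ are automatic, see Lemma~\ref{lem:transport}. For $d=2$ so is \eqref{energy}, by Lemma~\ref{lem:NS}. For $d=3$ it is Leray's inequality for the fluid with force $\mF$. Leray solutions exist for all data in $\mD_K$, by Proposition~\ref{prop:exist}.
\end{note}

\subsection{Bounds on solutions}
Unless stated otherwise, constants depend only on $\Omega$, $T$, $q$, and $K$.

\begin{lem}\label{lem:V}
Let $u\in L^2(0,T;\mV)$, and let $f$ be as in Definition~\ref{def:L}.
\begin{enumerate}
\item[(i)] We have $f\le e^{dT}K$ and $\frac12\int_O|v|^2f(t)\,dz\le C+\int_0^t\int_O(u-v)\cdot v\,f\,dz\,ds$.
\item[(ii)] If $1\le\alpha<q-d$ and $u\in L^1L^{\alpha+d}$, then $\|m_\alpha\|_{L^\infty L^1}\le C$.
\item[(iii)] If $u\in L^1L^\infty$, then $f\le C\jv^{-q}$.
\end{enumerate}
In (ii) and (iii) the constant also depends on the assumed norm of $u$, and in (ii) on $\alpha$.
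\end{lem}

\begin{proof}
Let $\Theta(t,v)\ge0$ be absolutely continuous in $t$ and locally Lipschitz in $v$, with $\Theta\le C\jv^2$, $|\nabla_v\Theta|\le C\jv$, and $\partial_t\Theta\in L^1(0,T;L^\infty)$. Insert a smooth approximation of $\Theta$, cut off for large $v$, in \eqref{weak}, and drop the last term. Since $(|u|+\jv)\jv f$ is integrable, we can pass to the limit and find
\begin{equation}\label{theta}
\int_Of(t)\Theta(t)\le\int_Of_0\Theta(0)+\int_0^t\!\!\int_{\Sigma_-}g\Theta\,d\mu\,ds+\int_0^t\!\!\int_Of\,\mL_u\Theta .
\end{equation}
By Lemma~\ref{lem:transport}, the same holds for $f_\kappa=e^{dt}(e^{-dt}f-\kappa)_+^2$, $\kappa>0$, with the corresponding data.

For (i), use $\Theta=1$ for $f_K$, whose data vanish, and $\Theta=|v|^2/2$ for $f$.

For (ii), take $\Theta=\min(\jv,R)^\alpha$, so that $\mL_u\Theta\le\alpha|u|\jv^{\alpha-1}\mathbf{1}_{\jv<R}$. By \eqref{interp} for $f\mathbf{1}_{\jv<R}$ and H\"older's inequality, $M(t)=\int_Of(t)\Theta$ satisfies
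\[
M(t)\le C+C\int_0^t\|u\|_{\alpha+d}\,M^{1-1/(\alpha+d)}\,ds .
\]
Apply Gr\"onwall's inequality and let $R\to\infty$.

For (iii), set $U(t)=\int_0^t\|u\|_\infty ds$ and $R_\kappa=(K/\kappa)^{1/q}$. The function
\[
\Theta=\min\big(1,(\jv-R_\kappa-U(t))_+\big)
\]
satisfies $\mL_u\Theta\le0$ and vanishes wherever the data of $f_\kappa$ do not. Thus $f\le e^{dT}\kappa$ for $\jv>R_\kappa+U(T)$. Since $\kappa$ is arbitrary, this and (i) prove the claim.
\end{proof}

\begin{lem}\label{lem:bounds}
Every Leray solution with data in $\mD_K$ satisfies
\[
\|u\|_{L^\infty L^2}+\|\nabla u\|_{L^2L^2}+\|u\|_{L^1L^\infty}\le C\quad\text{and}\quad f\le C\jv^{-q}.
\]
\end{lem}

\begin{proof}
Add \eqref{energy} to the inequality in Lemma~\ref{lem:V}(i). The coupling terms sum to $-\int_0^t\int_O|v-u|^2f\le0$, which gives the first two bounds. By Lemma~\ref{lem:V}(iii), it remains to bound $u$ in $L^1L^\infty$.

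As $\mV\subset L^{2d}$, Lemma~\ref{lem:V}(ii) applies with $\alpha=d$. Put $p_d=2d/(d+1)$. By \eqref{interp}, $m_0$ is bounded in $L^\infty L^2$ and $m_1$ in $L^\infty L^{p_d}$. Hence $h=\mF-u\cdot\nabla u$ is bounded in $L^1L^{p_d}$. Testing with the eigenfunctions of the Stokes operator $A$ yields
\begin{equation}\label{duhamel}
u(t)=e^{-tA}u_0+\int_0^te^{-(t-s)A}Ph(s)\,ds,
\end{equation}
where $P$ is the Helmholtz projection. By Lemma~\ref{lem:Stokes}, the first term is bounded in $L^1L^\infty$, and
\[
\|e^{-tA}Ph\|_p\le Ct^{-\frac{d+1}4+\frac d{2p}}\|h\|_{p_d},\qquad p_d\le p\le\infty .
\]
For $d=2$ we take $p=\infty$, and the proof is complete.

For $d=3$ we obtain a bound for $u$ in $L^1L^p$ for every finite $p$. Therefore Lemma~\ref{lem:V}(ii) applies with some $\alpha\in(3,q-3)$. By \eqref{interp}, $\mF$ is then bounded in $L^2L^p$ for some $p>3/2$. In terms of Lorentz spaces, the Sobolev and H\"older inequalities give
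\[
\|u\cdot\nabla u\|_{L^{3/2,1}}\le C\|u\|_{L^{6,2}}\|\nabla u\|_2\le C\|\nabla u\|_2^2 .
\]
So $h$ is bounded in $L^1(0,T;L^{3/2,1})$. It now suffices to use in \eqref{duhamel} the following estimate, of a type due to Yamazaki \cite{Yam}:
\begin{equation}\label{lorentz}
\int_0^T\|e^{-tA}Ph\|_\infty\,dt\le C\|h\|_{L^{3/2,1}}.
\end{equation}
To prove it, suppose first that $|h|\le\mathbf{1}_E$. By Lemma~\ref{lem:Stokes} the integrand is at most $C\min(t^{-3/4}|E|^{1/2},t^{-5/4}|E|^{5/6})$, whose integral is at most $C|E|^{2/3}$. Summing over the sets $\{2^j\le|h|<2^{j+1}\}$ gives \eqref{lorentz}.
\end{proof}

Recall the Prodi--Serrin condition
\begin{equation}\label{serrin}
u\in L^rL^p,\qquad \frac2r+\frac dp=1,\qquad d<p\le\infty .
\end{equation}
For $d=2$, Ladyzhenskaya's inequality and Lemma~\ref{lem:bounds} show that it always holds with $r=p=4$, and that $\|u\|_{L^4L^4}\le C$.

\begin{lem}\label{lem:reg}
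If a Leray solution with data in $\mD_K$ satisfies \eqref{serrin}, then
\[
\int_0^T\big(t\|u\|_{H^2(\Omega)}^2+t\|\nabla u\|_\infty\big)\,dt\le C,
\]
where $C$ also depends on $p$ and $\|u\|_{L^rL^p}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bounds}, $|\mF|\le C(1+|u|)$, so $\mF$ is bounded in $L^2L^6$. For almost every $t_0$ we have $u(t_0)\in\mV$. By Lemma~\ref{lem:NS}, $u$ then coincides with the strong solution starting at $t_0$, for as long as the latter exists. Since
\[
\|u\cdot\nabla u\|_2\le C\|u\|_p\|\nabla u\|_2^{1-d/p}\|Au\|_2^{d/p},
\]
testing with $Au$ gives
\[
\frac d{dt}\|\nabla u\|_2^2+\|Au\|_2^2\le C\|u\|_p^r\|\nabla u\|_2^2+C\|\mF\|_2^2 .
\]
Thus the strong solution exists up to time $T$. Multiply by $t-t_0$, apply Gr\"onwall's inequality, and let $t_0\to0$. This bounds $\int_0^Tt\|u\|_{H^2}^2dt$.

The function $tu$ solves the Stokes equations with zero initial value and force $u+t\mF-t\,u\cdot\nabla u$. This force is bounded in $L^1L^6$, because $\|u\cdot\nabla u\|_6\le C\|u\|_{H^2}^2$. Moreover $\|\nabla e^{-tA}Ph\|_\infty\le Ct^{-3/4}\|h\|_6$ by Lemma~\ref{lem:Stokes}. Duhamel's formula now bounds $t\nabla u$ in $L^1L^\infty$.
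\end{proof}

\subsection{Characteristics}
We only need the flow of regular fields, and we let it run in all of $\R^{2d}$.

\begin{defn}[Admissible field]
A field $a:[0,T]\times\R^d\to\R^d$ is $\Lambda$-admissible if $a$ and $\nabla a$ are bounded and continuous, and
\[
\int_0^T\big(\|a(t)\|_\infty+t\|\nabla a(t)\|_\infty\big)\,dt\le\Lambda .
\]
Its flow $Z(\sigma;s,z)=(X,V)(\sigma;s,z)$ is the solution of
\[
\partial_\sigma X=V,\qquad \partial_\sigma V=a(\sigma,X)-V,\qquad Z(s;s,z)=z .
\]
\end{defn}

\begin{lem}\label{lem:flow}
There is $C=C(\Lambda,T)$ such that the flow $Z(\sigma;s,z)$ of a $\Lambda$-admissible field satisfies
\begin{align}
&\det\partial_zZ=e^{-d(\sigma-s)},\qquad C^{-1}\jv\le\langle V\rangle\le C\jv,\label{f1}\\
&|\partial_vX|+s|\partial_xX|\le C\sigma,\qquad|\partial_vV|+s|\partial_xV|\le C&&\text{if }s\le\sigma,\label{f2}\\
&|\partial_xX-\mathrm{Id}|\le C\int_\sigma^s\tau\|\nabla a(\tau)\|_\infty\,d\tau&&\text{if }\sigma\le s.\label{f3}
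\end{align}
\end{lem}

\begin{proof}
Liouville's formula and the equation for $V$ give \eqref{f1}. A directional derivative $\xi$ of $X$ with respect to $z$ solves $\xi''+\xi'=\nabla a\,\xi$, and $\xi'$ is the corresponding derivative of $V$.

Suppose $|\xi(s)|\le s$ and $|\xi'(s)|\le1$, and let $M(\sigma)=\max(1,\sup_{[s,\sigma]}|\xi'|)$. Then $|\xi(\sigma)|\le\sigma M(\sigma)$, and so
\[
M(\sigma)\le1+\int_s^\sigma\tau\|\nabla a\|_\infty M\,d\tau .
\]
Hence $M\le e^\Lambda$, which proves \eqref{f2}. If instead $\xi'(s)=0$ and $\sigma\le s$, then
\[
\xi(\sigma)=\xi(s)+\int_\sigma^s(e^{\tau-\sigma}-1)\nabla a\,\xi\,d\tau .
\]
As $e^{\tau-\sigma}-1\le e^T\tau$, Gr\"onwall's inequality gives $|\xi|\le C|\xi(s)|$, and \eqref{f3} follows.
\end{proof}

\section{Accounting for absorption in Lagrangian coordinates}
In this section $a$ is a $\Lambda$-admissible field and $t\in(0,T]$ is fixed. Constants depend only on $\Omega$, $T$, $q$, and $\Lambda$.

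\subsection{Some important functions}
Let $\varrho$ be the signed distance to $\partial\Omega$, positive outside $\Omega$, and choose $r_0>0$ such that $\varrho$ is smooth on $\{|\varrho|<2r_0\}$. Let $\vartheta$ be smooth and nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$, and constant on $[r_0,\infty)$. Set $W=\vartheta(\varrho)$. Choose a field $N\in C_c^\infty(\R^d;\R^d)$ with $|N|\le1$ and $N=\nabla\varrho$ on $\{0\le\varrho\le r_0\}$. Then $W$ vanishes exactly on $\overline\Omega$, and
\begin{equation}\label{WN}
\nabla W=|\nabla W|\,N,\qquad |N|=1\text{ wherever }\nabla W\neq0 .
\end{equation}

\begin{defn}[Surviving part of a test function]
For $\Phi\in C_c^\infty(\R^{2d})$, $k>0$, and $0\le s\le t$, define
\[
\psi_k(s,z)=\Phi(Z(t;s,z))\,S_k(s,z),\qquad S_k(s,z)=\exp\Big(-k\int_s^tW(X(\sigma;s,z))\,d\sigma\Big).
\]
\end{defn}

The function $\psi_k$ belongs to $C_c^1([0,t]\times\R^{2d})$, with support independent of $k$. Differentiating along characteristics gives $\mL_a\psi_k=kW\psi_k$. A characteristic starting on $\Sigma_+$ leaves $\overline\Omega$ at once. Therefore
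\begin{equation}\label{dual}
\mL_a\psi_k=0\ \text{ on }[0,t]\times O,\qquad\psi_k\to0\ \text{ boundedly on }[0,t)\times\Sigma_+\text{ as }k\to\infty .
\end{equation}

We measure test functions by
\[
[\Phi]=|\Phi|+t|\nabla_x\Phi|+|\nabla_v\Phi|,\qquad\mN_t(\Phi)^2=\int_{\R^{2d}}[\Phi]^2\jv^{-q}\,dz .
\]

\subsection{A trace inequality on the grazing trajectories}
As $k\to\infty$, the gradient of $S_k$ concentrates on the trajectories that touch the wall. The next estimate is nevertheless uniform in $k$.

\begin{prop}\label{prop:key}
For all $w\in H^1(\R^d)$, $\Phi\in C_c^\infty(\R^{2d})$, $k>0$, and $0\le s\le t$,
\begin{equation}\label{key}
\int_{\R^{2d}}|w(x)|\,|\nabla_v\psi_k(s,z)|\,\jv^{-q}\,dz\le C\|w\|_{H^1}\,\mN_t(\Phi).
\end{equation}
\end{prop}

\begin{proof}
By density we may assume that $w$ is smooth. From \eqref{f2},
\[
|\nabla_v\psi_k(s,z)|\le C[\Phi](Z(t;s,z))+C|\Phi(Z(t;s,z))|\,kS_k\int_s^t\sigma|\nabla W(X(\sigma;s,z))|\,d\sigma .
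\]
The first term contributes at most $C\|w\|_2\mN_t(\Phi)$, by the Cauchy--Schwarz inequality and \eqref{f1}. We turn to the second.

\emph{Localisation in velocity and time.} For an integer $m\ge0$, consider the points $z$ with $2^m\le\jv<2^{m+1}$. By \eqref{f1}, their velocities remain at all times in a shell
\[
B_m=\{v\mid C_0^{-1}2^m\le\jv\le C_02^m\}.
\]
Let $c>0$ be a small constant, fixed below. Divide $[s,t]$ into at most $C2^m/c$ intervals $I=[s_0,s_1]$ such that
\begin{equation}\label{short}
|I|\le c\,2^{-m}\quad\text{and}\quad\int_I\tau\|\nabla a(\tau)\|_\infty\,d\tau\le c .
\end{equation}
Fix one of them, and label the trajectories by their position at time $s_1$, which we again call $z=(x,v)$. Define
\begin{align*}
S_I(z)&=\exp\Big(-k\int_IW(X(\sigma;s_1,z))\,d\sigma\Big),\\
G_I(z)&=kS_I(z)\int_I|\nabla W(X(\sigma;s_1,z))|\,d\sigma,\\
\Psi(z)&=|w(X(s;s_1,z))|\,|\Phi(Z(t;s_1,z))| .
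\end{align*}
Along each trajectory $S_k\le S_I$, and $\sigma\le s_1$ on $I$. By \eqref{f1}, the pair $(m,I)$ therefore contributes at most $C2^{-mq}J$ to \eqref{key}, where
\[
J=s_1\int_{B_m}\int_{\R^d}\Psi\,G_I\,dx\,dv .
\]

\emph{Monotonicity of the survival factor.} Let $v\in B_m$ and $\sigma\in I$, and write $X=X(\sigma;s_1,z)$. By \eqref{short}, \eqref{f1}, and \eqref{f3},
\[
|X-x|+|\partial_xX-\mathrm{Id}|\le C_1c,
\]
with $C_1$ independent of $c$. Since $N$ is Lipschitz, we can fix $c$ so that $N(X)\cdot\partial_xX\,N(x)\ge\frac12$ whenever $|N(X)|=1$. Then \eqref{WN} gives
\begin{equation}\label{mono}
-N(x)\cdot\nabla_xS_I=kS_I\int_I|\nabla W(X)|\,N(X)\cdot\partial_xX\,N(x)\,d\sigma\ge\frac12G_I .
\end{equation}
The function $\Psi(\cdot,v)$ is nonnegative, Lipschitz, and compactly supported. Integrating by parts and using $0\le S_I\le1$, we obtain
\[
\int_{\R^d}\Psi G_I\,dx\le2\int_{\R^d}S_I\dv_x(\Psi N)\,dx\le C\int_{\R^d}\big(\Psi+|\nabla_x\Psi|\big)\,dx .
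\]
The right hand side no longer depends on $k$.

\emph{Summation.} We differentiate the first factor of $\Psi$ using \eqref{f3}, and the second using \eqref{f2} with initial time $s_1$. This yields
\[
s_1\big(\Psi+|\nabla_x\Psi|\big)\le C\,\big(|w|+|\nabla w|\big)(X(s;s_1,z))\;[\Phi](Z(t;s_1,z)).
\]
Change variables to time $s$ in the first factor and to time $t$ in the second. By \eqref{f1}, their norms in $L^2(\R^d\times B_m)$ are at most $C2^{md/2}\|w\|_{H^1}$ and $C2^{mq/2}\mN_t(\Phi)$, respectively. Hence
\[
J\le C2^{m(d+q)/2}\|w\|_{H^1}\mN_t(\Phi).
\]
There are at most $C2^m$ intervals for each $m$. The total contribution is thus at most
\[
C\sum_{m\ge0}2^{m(d+2-q)/2}\,\|w\|_{H^1}\mN_t(\Phi),
\]
and the series converges because $q>d+2$.
\end{proof}

\section{Towards stability}
We now make \eqref{formal} rigorous. Only the first velocity field has to be Lipschitz, and the second solution enters only through a pointwise bound.

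\begin{prop}\label{prop:Vstab}
For $i=1,2$, let $u_i\in L^2(0,T;\mV)$, and let $f_i$ be a weak solution of the Vlasov equation with field $u_i$ and particle data taken from $Y_i\in\mD_K$. Assume that $u_1$ is weakly continuous in $H$, and that
\[
|f_i|\le\Lambda\jv^{-q},\qquad\int_0^T\big(\|u_1\|_\infty+t\|\nabla u_1\|_\infty\big)\,dt\le\Lambda .
\]
Then, for all $t\in(0,T]$ and $\Phi\in C_c^\infty(O)$,
\begin{equation}\label{Vstab}
\Big|\int_O(f_2-f_1)(t)\,\Phi\,dz\Big|\le C\,\mN_t(\Phi)\Big(D(Y_1,Y_2)+\int_0^t\|\nabla(u_2-u_1)\|_2\,ds\Big),
\end{equation}
where $C$ depends only on $\Omega$, $T$, $q$, and $\Lambda$.
\end{prop}

\begin{proof}
Let $a$ be the mollification of $u_1$ in $x$ at scale $\varepsilon$. Since $u_1$ vanishes on $\partial\Omega$, extending it by zero does not increase $\|\nabla u_1\|_\infty$. Thus $a$ is $\Lambda$-admissible, and $a\to u_1$ in $L^2(0,T;H^1(\R^d))$ as $\varepsilon\to0$.

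Insert the corresponding $\psi_k$ in \eqref{weak}. By \eqref{dual}, as $k\to\infty$,
\begin{multline}\label{ident}
\int_Of_i(t)\Phi\,dz=\int_Of_{0,i}\psi_k(0)\,dz+\int_0^t\!\!\int_{\Sigma_-}g_i\psi_k\,d\mu\,ds\\
+\int_0^t\!\!\int_Of_i\,(u_i-a)\cdot\nabla_v\psi_k\,dz\,ds+o(1).
\end{multline}
By Proposition~\ref{prop:key}, the last integral is at most $C\mN_t(\Phi)\int_0^t\|u_i-a\|_{H^1}ds$ in absolute value.

Subtract the identities for $i=1$ and $i=2$. By the Cauchy--Schwarz inequality, the terms containing the data contribute at most $D(Y_1,Y_2)\,Q_k^{1/2}$, where
\[
Q_k=\int_O\psi_k(0)^2\jv^{-q}\,dz+\int_0^t\!\!\int_{\Sigma_-}\psi_k^2\jv^{-q}\,d\mu\,ds .
\]
Let $\tilde\psi_{2k}$ be the surviving part of $\tilde\Phi=\Phi^2\jv^{-q}$, with parameter $2k$. By \eqref{f1}, $\psi_k^2\jv^{-q}\le C\tilde\psi_{2k}$. The function $e^{ds}$ is a classical solution of the Vlasov equation with field $a$, so \eqref{ident} applies to it and reads
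\[
e^{dt}\int_O\tilde\Phi\,dz=\int_O\tilde\psi_{2k}(0)\,dz+\int_0^t\!\!\int_{\Sigma_-}e^{ds}\tilde\psi_{2k}\,d\mu\,ds+o(1).
\]
Hence $\limsup_kQ_k\le C\mN_t(\Phi)^2$. Letting first $k\to\infty$ and then $\varepsilon\to0$, and using Poincar\'e's inequality, we arrive at \eqref{Vstab}.
\end{proof}

\section{A return to the coupled system}
The norm in which we compare particle densities is
\[
\|f\|_{-1}=\sup\Big\{\int_Of\Phi\,dz\ \Big|\ \Phi\in C_c^\infty(O),\ \mN_1(\Phi)\le1\Big\}.
\]
We can now prove our main result.

\begin{thm}\label{thm:main}
Let $(u_1,f_1)$ and $(u_2,f_2)$ be Leray solutions of \eqref{VNS}--\eqref{BC} with data $Y_1$ and $Y_2$ in $\mD_K$. If $d=3$, assume that $u_1$ satisfies \eqref{serrin}. Then
\[
\sup_{0\le t\le T}\Big(\|(u_1-u_2)(t)\|_2+\|(f_1-f_2)(t)\|_{-1}\Big)+\|\nabla(u_1-u_2)\|_{L^2L^2}\le C\,D(Y_1,Y_2).
\]
For $d=2$ the constant depends only on $\Omega$, $T$, $q$, and $K$. For $d=3$ it also depends on $p$ and $\|u_1\|_{L^rL^p}$. In particular, the two solutions coincide if $Y_1=Y_2$.
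\end{thm}

\begin{proof}
In both dimensions $u_1$ satisfies \eqref{serrin}. By Lemmas~\ref{lem:bounds} and \ref{lem:reg}, the hypotheses of Proposition~\ref{prop:Vstab} hold with $\Lambda\le C$. Put $w=u_2-u_1$ and
\[
\mE(t)=D(Y_1,Y_2)^2+\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,ds .
\]
Lemma~\ref{lem:NS}(ii) gives
\begin{multline}\label{diff}
\frac12\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,ds\\
\le\frac12\|w(0)\|_2^2+\int_0^t\!\!\int_\Omega\big((w\cdot\nabla w)\cdot u_1+(\mF_2-\mF_1)\cdot w\big)\,dx\,ds .
\end{multline}
The convective term is treated in the standard way:
\begin{equation}\label{conv}
\int_\Omega|(w\cdot\nabla w)\cdot u_1|\,dx\le C\|u_1\|_p\|w\|_2^{1-d/p}\|\nabla w\|_2^{1+d/p}\le\frac14\|\nabla w\|_2^2+C\|u_1\|_p^r\,\mE .
\end{equation}

For the force, fix a time $t$ at which $w(t)\in\mV$ and $u_1(t)\in W^{1,\infty}$, and set
\[
\Phi(x,v)=(v-u_1(t,x))\cdot w(t,x).
\]
Since $f_2\ge0$,
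\[
\int_\Omega(\mF_2-\mF_1)\cdot w\,dx=\int_O(f_2-f_1)\Phi\,dz-\int_Of_2|w|^2\,dz\le\int_O(f_2-f_1)\Phi\,dz .
\]
As $\jv^{2-q}$ is integrable,
\[
\mN_t(\Phi)\le C\big(1+\|u_1\|_\infty+t\|\nabla u_1\|_\infty\big)\|w\|_2+C\big(1+t\|u_1\|_\infty\big)\|\nabla w\|_2 .
\]
Moreover, $\Phi$ is a limit in $\mN_t$ of functions in $C_c^\infty(O)$, because $w(t)\in H_0^1(\Omega)$. The left hand side of \eqref{Vstab} is continuous in this norm, since $f_i\le C\jv^{-q}$. So \eqref{Vstab} applies to $\Phi$, and
\begin{equation}\label{force}
\int_\Omega(\mF_2-\mF_1)\cdot w\,dx\le C\mN_t(\Phi)\,\mE^{1/2}\le\frac14\|\nabla w\|_2^2+C\lambda(t)\,\mE,
\end{equation}
where
\[
\lambda(t)=1+\|u_1\|_\infty+t\|\nabla u_1\|_\infty+t^2\|u_1\|_\infty^2 .
\]
By Lemmas~\ref{lem:bounds} and \ref{lem:reg} and the embedding $H^2\subset L^\infty$, we have $\int_0^T\lambda\,dt\le C$.

Combining \eqref{diff}, \eqref{conv}, and \eqref{force}, we find
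\[
\mE(t)\le2D(Y_1,Y_2)^2+C\int_0^t\big(\lambda+\|u_1\|_p^r\big)\mE\,ds .
\]
Gr\"onwall's inequality yields $\mE\le CD(Y_1,Y_2)^2$. The bound on $f_1-f_2$ then follows from \eqref{Vstab} and $\mN_t\le(1+T)\mN_1$ for $t>0$, and from the Cauchy--Schwarz inequality for $t=0$.
\end{proof}

Together with Proposition~\ref{prop:exist}, this gives global well-posedness in the plane.

\begin{cor}
Let $d=2$ and $q>4$. For every $T>0$ and $Y\in\mD_K$ there is exactly one pair $(u,f)$ with the first three properties in Definition~\ref{def:L}. It is Lipschitz continuous with respect to $Y\in\mD_K$, in the sense of \eqref{goal}.
\end{cor}

In three dimensions no condition on the solution is needed for short times, if the initial velocity is more regular.

\begin{cor}
Let $d=3$, $q>6$, and $Y\in\mD_K$ with $u_0\in\mV$. There is $T_0>0$, depending only on $\Omega$, $T$, $q$, $K$, and $\|u_0\|_{H^1}$, such that all Leray solutions with data $Y$ agree on $[0,T_0]$.
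\end{cor}

\begin{proof}
For any such solution, $\|\mF\|_{L^2L^2}\le C$ by Lemma~\ref{lem:bounds}. By Lemma~\ref{lem:NS}, $u$ agrees with the strong solution for this force on an interval $[0,T_0]$ of the stated kind. Hence $u\in L^4(0,T_0;L^6)$, and Theorem~\ref{thm:main} applies on $[0,T_0]$.
\end{proof}

\appendix
\section{Results used in the text}
The first lemma comes from the trace theory for transport equations in \cite{Boy,Mis}. Its last assertion is classical, see \cite{Bar,BP}.

\begin{lem}\label{lem:transport}
Let $u\in L^2(0,T;H^1(\Omega))$. Every bounded distributional solution $f$ of the Vlasov equation in $(0,T)\times O$ has a weak-$*$ continuous representative and bounded traces on $\Sigma_\pm$, for which \eqref{weak} holds. For $B\in C^1(\R)$, the function $e^{dt}B(e^{-dt}f)$ is again a weak solution, and its initial value and traces are obtained from those of $f$ by the same formula.

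If $u$ is continuous and uniformly Lipschitz in $x$, then bounded data give exactly one weak solution, and $e^{-dt}f$ is constant along characteristics.
\end{lem}

The next estimate follows from the analyticity of the Stokes semigroup in $L^p$ \cite{Gig}, the $W^{2,p}$ estimate for the Stokes operator, and the Gagliardo--Nirenberg inequality.

\begin{lem}\label{lem:Stokes}
For $1<p_1<\infty$, $p_1\le p_2\le\infty$, $j\in\{0,1\}$, and $0<t\le T$,
\[
\|\nabla^je^{-tA}Ph\|_{p_2}\le Ct^{-\frac j2-\frac d2(\frac1{p_1}-\frac1{p_2})}\|h\|_{p_1}.
\]
\end{lem}

For the following facts see \cite{Ser}, \cite[Chapter V]{Soh}, and \cite[Chapter III]{Tem}. The inequality in (ii) is the one on which Serrin's uniqueness theorem rests. It is obtained by testing each equation with the other solution.

\begin{lem}\label{lem:NS}
Consider weak solutions of the Navier--Stokes equations in $L^2(0,T;\mV)$, weakly continuous in $H$, with forces in $L^2(0,T;H^{-1}(\Omega))$.
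\begin{enumerate}
\item[(i)] A solution satisfying \eqref{serrin} obeys the energy equality on every subinterval. This applies to all solutions if $d=2$.
\item[(ii)] If $u_1$ satisfies \eqref{serrin} and $u_2$ satisfies \eqref{energy}, with forces $\mF_1$ and $\mF_2$, then $w=u_2-u_1$ satisfies \eqref{diff}. In particular, $u_1=u_2$ if the initial values and the forces agree.
\item[(iii)] For an initial value in $\mV$ and a force in $L^2L^2$, there is a strong solution in $C([0,T_0];\mV)\cap L^2(0,T_0;H^2)$, where $T_0\in(0,T]$ depends only on $\Omega$, $T$, and bounds for the norms of these data.
\end{enumerate}
\end{lem}

Existence of weak solutions is known in closely related settings \cite{BGM,GHM,EHM}. We include the standard argument, to show that the class in Definition~\ref{def:L} is never empty.

\begin{prop}\label{prop:exist}
For every $Y\in\mD_K$ there exists a Leray solution.
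\end{prop}

\begin{proof}
Let $H_\ell$ be the span of the first $\ell$ eigenfunctions of $A$, and $P_\ell$ the orthogonal projection onto it. Given $\bar u\in C([0,T];H_\ell)$, let $f$ be the solution from Lemma~\ref{lem:transport} with field $\bar u$. Then $0\le f,f^+\le e^{dT}K$, and $f\le C\jv^{-q}$ uniformly for $\bar u$ in bounded sets. Let $u=\mathcal{T}\bar u$ solve
\[
u'+Au+P_\ell(u\cdot\nabla u)=P_\ell\int(v-\bar u)f\,dv,\qquad u(0)=P_\ell u_0 .
\]
By uniqueness, $f$ depends weak-$*$ continuously on $\bar u$. Hence $\mathcal{T}$ is continuous and compact on $C([0,T];H_\ell)$.

Suppose $\bar u=\theta\,\mathcal{T}\bar u$ with $0<\theta\le1$. Add $\theta$ times the energy identity for $u$ to the inequality in Lemma~\ref{lem:V}(i). The coupling terms sum to $-\int_0^t\int_O|v-\bar u|^2f$, so $\|\bar u(t)\|_2^2\le\theta\|u(t)\|_2^2\le C$. Schaefer's theorem gives a fixed point $u_\ell$, with density $f_\ell$.

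The same calculation bounds $u_\ell$ in $L^\infty L^2\cap L^2(0,T;\mV)$. By Lemma~\ref{lem:V}(ii), the moments $m_d$ of $f_\ell$ are bounded in $L^\infty L^1$, so the forces are bounded in $L^2L^{p_d}$. By the Aubin--Lions lemma, along a subsequence, $u_\ell\to u$ strongly in $L^2L^4$, weakly in $L^2(0,T;\mV)$, and weakly in $H$ for each $t$. We may also assume that $f_\ell$ and $f_\ell^+$ converge weak-$*$.

The moment bound shows that $\int f_\ell\,dv$ and $\int vf_\ell\,dv$ converge weak-$*$, in $L^\infty L^2$ and $L^\infty L^{p_d}$ respectively, to the corresponding moments of the limit. Since $p_d\ge4/3$, this suffices to pass to the limit in both equations and in $\int_0^t\int_\Omega\mF_\ell\cdot u_\ell$. Lower semicontinuity then gives \eqref{energy}.
\end{proof}

\section{An example}
The following example shows why the quadratic transport cost used in \cite{Loe,HMMM} is not suited to absorbing walls, even for the linear problem.

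\begin{exmp}\label{ex}
Let $\Omega=\{x\in\R^2\mid1<|x|<10\}$, $u=0$, and $g=0$, so that $X(t;0,z)=x+(1-e^{-t})v$. Fix a small $\eta>0$, and set
\[
E=\{(x_1,v)\mid|x_1+2|<\eta,\ |v-(8,0)|<\eta^2\}.
\]
For $0\le\delta<\eta/2$, let $f^\delta$ solve the Vlasov equation with initial value the indicator function of
\[
\{(x,v)\mid(x_1,v)\in E,\ |x_2-1-\delta|<\eta\}.
\]
The initial values of $f^0$ and $f^\delta$ are translates of each other, so the quadratic cost of transporting one to the other is at most $2\eta|E|\delta^2$.

A particle with given $(x_1,v)\in E$ passes the inner circle precisely when $x_2$ exceeds a threshold $1+O(\eta^2)$. Hence, at time $t=\log2$, the mass of $f^\delta$ exceeds that of $f^0$ by $|E|\delta$. At that time all surviving particles are close to the point $(2,1)$, at distance more than one from the wall. Even if mass may be sent to the wall or taken from it, the quadratic cost between $f^0(t)$ and $f^\delta(t)$ is therefore at least $|E|\delta$.
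\end{exmp}

The corresponding distance thus grows from order $\delta$ to order $\sqrt\delta$. The excess mass lies in a layer of width $\delta$ around the grazing trajectories. Its integral against an $H^1$ function is still of order $\delta$, and this is the fact that Proposition~\ref{prop:key} captures in general.

\end{document}
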